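\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\MM}{\mathbb M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\cc}{\mathfrak c}
\newcommand{\mm}{\mathfrak m}
\newcommand{\ovl}[1]{\overline{#1}}
\newcommand{\Spec}{\operatorname{Spec}}

\begin{document}
\title[Spaces of $\R$-places]{Classification and undecidability theorems
for spaces of $\R$-places}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study which compact spaces occur as spaces $M(K)$ of $\R$-places. For
function fields over a given archimedean real closed field, and for
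finitely generated fields, we give the complete answer: $M(K)$ is
determined by the transcendence degree $n$ and the number of connected
components. For finitely generated fields, each component is a homogeneous
continuum depending only on $n$. For arbitrary fields, the question is not
decided by the usual axioms of set theory: the union of the edges of the
cube $[0,1]^\kappa$ is a space of $\R$-places if and only if
$\kappa\leq 2^{\aleph_0}$. We also construct, in ZFC, a one-dimensional
continuum of the least possible weight $\aleph_1$ which is not a space of
$\R$-places.
\end{abstract}
\maketitle

\section{Introduction}
An {\bf $\R$-place} of a field $K$ is a place $\xi:K\to\R\cup\{\infty\}$.
Each ordering of $K$ gives rise to one, and all of them arise in this way.
So the set $M(K)$ of all $\R$-places is a quotient of the space of
orderings. With the quotient topology it is a compact Hausdorff space (see
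\cite[\S9]{L}). We regard each $f\in K$ as a function $\xi\mapsto\xi(f)$
from $M(K)$ to the circle $\R\cup\{\infty\}$. The topology of $M(K)$ is the
coarsest one for which these functions are continuous (see
\cite[\S1]{BKKMP}). The elements that are finite everywhere form the
{\bf real holomorphy ring} $H(K)$. It separates points. By the
Stone--Weierstrass Theorem, every continuous real function on a closed
subset of $M(K)$ is therefore a uniform limit of elements of $H(K)$.

A space is {\bf realizable} if it is homeomorphic to some $M(K)$. The
spaces of orderings of fields are exactly the boolean spaces \cite{C}. The
corresponding problem for $\R$-places, to determine the realizable spaces,
is posed for instance in \cite[\S7.1]{G} and by K.~and F.-V.~Kuhlmann in
\cite{KK}, which is the starting point of this paper. We will use the
following result of Efrat and Osiak \cite{EO}.

\begin{theorem}\label{EO}
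Every closed subspace of a realizable space is realizable.
\end{theorem}

They also treat finite disjoint unions and products with boolean spaces.
The paper \cite{KK} constructs embeddings between spaces of $\R$-places of
rational function fields and finds obstacles to realizing products. For
function fields, several individual properties of $M(K)$ have been
determined: the number of components \cite{BG}, metrizability \cite{MMO},
path connectedness of $M(\R(x,y))$ \cite{BrM}, and the dimension in the case
of two variables \cite{BKKMP}.

Our first theorem determines the homeomorphism types of these spaces. For a
subfield $k$ of $\R$ and an extension $F|k$, let $M(F|k)$ be the closed
subspace of $M(F)$ consisting of the places that are the identity on $k$.
If $k$ is real closed or $k=\Q$, then $M(F|k)=M(F)$. By a {\bf continuum} we
mean a non-empty compact connected Hausdorff space, and dimension means
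covering dimension. In Section~\ref{sectblow} we will prove:

\begin{theorem}\label{class}
Take a subfield $k$ of $\R$, a function field $F|k$ of transcendence degree
$n\geq 1$, and a smooth projective model $V$ of $F|k$. Let $s$ be the number
of connected components of $V(\R)$. Then $M(F|k)$ is homeomorphic to the
disjoint union of $s$ copies of $M(k(x_1,\ldots,x_n)|k)$, which is a
continuum of dimension $n$. Hence for fixed $k$, the non-empty spaces
$M(F|k)$ are classified up to homeomorphism by the pair $(n,s)$.
\end{theorem}

So a smooth projective real variety with non-empty connected real locus has
the same space of $\R$-places as projective space, however far it is from
being rational. We prove this by showing that the space of $\R$-places
depends only on the differentiable manifold $V(\R)$ and does not change
under differentiable blow-ups. We then apply Mikhalkin's solution \cite{M}
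of the topological Nash conjecture. The assertion on the dimension confirms
Conjecture~1.2 of \cite{BKKMP}, which was proved there for $n\leq 2$ (see
Corollary~\ref{dim}).

In Section~\ref{sectcount} we show that in the countable case the topology
distinguishes neither the ground fields nor the different kinds of places.

\begin{theorem}\label{count}
For countable $k\subseteq\R$, the space $M(k(x_1,\ldots,x_n)|k)$ is
homeomorphic to a metrizable continuum $\MM_n$ which depends only on $n$.
The homeomorphisms of $\MM_n$ act transitively on its points.
\end{theorem}

For countable fields, this answers the question raised at the end of
\cite{BKKMP} whether the space depends on the embedding of $k$ in $\R$.
Countability is needed, as $M(\R(x,y))$ is not metrizable \cite{MMO}.
Writing $\MM_0$ for a point, we obtain the solution of the realization
problem for finitely generated fields.

\begin{corollary}\label{fg}
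The spaces of $\R$-places of finitely generated formally real fields are
exactly the disjoint unions of $s$ copies of $\MM_n$, where $s\geq 1$ and
$n\geq 0$.
\end{corollary}

For arbitrary fields the outcome is very different. Given a cardinal
$\kappa$, let $E_\kappa$ be the union of the edges of the cube
$[0,1]^\kappa$, that is, the set of points with at most one coordinate
outside $\{0,1\}$. Let $J_\kappa\subseteq E_\kappa$ be the union of the
edges through the origin. Both are one-dimensional continua. We write
$\cc=2^{\aleph_0}$. In Section~\ref{sectcube} we will prove:

\begin{theorem}\label{cube}
For every cardinal $\kappa\geq 1$,
\[
E_\kappa\mbox{ is realizable}\;\Longleftrightarrow\;
J_\kappa\mbox{ is realizable}\;\Longleftrightarrow\;\kappa\leq\cc\>.
\]
In particular, $E_{\aleph_2}$ is realizable if and only if the Continuum
Hypothesis fails.
\end{theorem}

So if ZFC is consistent, it does not decide which compact spaces are
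realizable. Moreover, $J_\cc$ and $J_{\cc^+}$ have the same metrizable
closed subspaces and the same metrizable continuous images, so no criterion
in terms of these can characterize realizability.

The proof attaches convex subgroups of value groups to connected sets of
places. It was suggested by the convexity condition in
\cite[Theorem~2]{KK}. The same tool yields, in Section~\ref{sectconv}, a
bound that does not depend on the field. Recall that the {\bf weight} of a
space is the least cardinality of a basis of its topology.

\begin{theorem}\label{paths}
For every field $K$, the closure of each path component of $M(K)$ has
weight at most $2^{\cc^+}$.
\end{theorem}

In the final Section~\ref{sectal} we find a second obstruction. It comes
from signs rather than cardinalities and appears already at the first
uncountable weight.

\begin{theorem}\label{aleph}
There is a one-dimensional continuum of weight $\aleph_1$ which is not
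realizable. It is an inverse limit, along retractions, of realizable
metrizable continua. In particular, the class of realizable spaces is not
closed under inverse limits.
\end{theorem}

Among one-dimensional spaces the weight $\aleph_1$ is the least possible
(Lemma~\ref{metr}). We do not obtain a description of all realizable spaces.
For the standard facts of dimension theory used below, see \cite{E}.

\section{Models and centers of $\R$-places}\label{sectmod}
Throughout Sections~\ref{sectmod}--\ref{sectcount}, $k$ is a subfield of
$\R$ and $n\geq 1$. A {\bf variety} is an integral quasi-projective
$k$-scheme, and a {\bf manifold} is a closed connected $C^\infty$ manifold.
The {\bf blow-up} of a manifold along a closed submanifold of positive
codimension replaces the submanifold by its projectivized normal bundle. A
{\bf modification} is a finite composition of blow-up maps and
diffeomorphisms. A modification of $n$-dimensional manifolds is surjective,
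preimages of connected sets under it are connected, and it induces an
isomorphism on $H^n(\,\cdot\,;\Z/2)$.

We use Hironaka's theorems \cite{H}: resolution of singularities, embedded
resolution, and elimination of indeterminacy. The last says that a rational
map from a smooth projective variety $V$ to a projective variety becomes a
morphism on some {\bf tower} over $V$, that is, after finitely many
blow-ups with smooth centers. On real points, the blow-up with smooth center
$Y$ is the differentiable blow-up along $Y(\R)$. So if $T$ is a connected
component of $V(\R)$ and $V'$ is a tower over $V$, then the preimage $T'$ of
$T$ is a component of $V'(\R)$, and $T'\to T$ is a modification.

Take a smooth variety $V$ with function field $F$. A point $y\in V(\R)$ is
the {\bf center} $c(\xi)$ of $\xi\in M(F|k)$ if $\xi(f)=f(y)$ for all
$f\in F$ that are regular at $y$. By the valuative criteria, $\xi$ has at
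most one center, and it has one if $V$ is projective. For a compact
connected component $T$ of $V(\R)$ we set
\[
M(V,T)\>:=\>\{\xi\in M(F|k)\mid \xi\mbox{ has a center in }T\}\>.
\]
We can embed $V$ as an open subset in a smooth projective variety. Then $T$
remains a component and $M(V,T)$ does not change. So we may assume that $V$
is projective whenever this is convenient.

The inverse limit description in the next lemma is well known (cf.\
\cite{S}, \cite{BG}).

\begin{lemma}\label{limit}
Take a smooth projective variety $V$ of dimension $n$ and a component $T$ of
$V(\R)$. The center maps induce a homeomorphism
$M(V,T)\to\varprojlim T'$, where the limit is taken over all towers $V'$
over $V$. The map $c:M(V,T)\to T$ is surjective, and $M(V,T)$ is a continuum
of dimension $n$.
\end{lemma}
\begin{proof}
By elimination of indeterminacy, the towers form a directed system under
domination, and each $f\in F$ is a morphism to $\PP^1$ on some tower.

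If $X_0,\ldots,X_m$ are homogeneous coordinates on $V'$, then on the open
set of places at which all $X_i/X_j$ are finite, the center has the affine
coordinates $\xi(X_i/X_j)$. So the center maps are continuous and $M(V,T)$
is compact. If $f$ is a morphism on $V'$, then $\xi(f)$ is its value at the
center of $\xi$. Hence the map to the inverse limit is injective. Given a
compatible family of points in the sets $T'$, the union of their local rings
contains $f$ or $1/f$ for each $f\in F^\times$. It is thus a valuation ring,
and evaluation defines an $\R$-place with the given centers. This proves the
first assertion.

All $T'$ are continua of dimension $n$ which map onto $T$. So their limit is
a continuum of dimension at most $n$ which maps onto $T$. The transition
maps commute with the modifications $T'\to T$ and therefore induce
isomorphisms on $H^n(\,\cdot\,;\Z/2)$. By the continuity of \v{C}ech
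cohomology, $\check H^n(M(V,T);\Z/2)=\Z/2$. Hence the dimension is $n$.
\end{proof}

\begin{corollary}\label{dim}
For every subfield $k$ of $\R$ we have $\dim M(k(x_1,\ldots,x_n))\geq n$.
Equality holds if all orderings of $k$ are archimedean.
\end{corollary}
\begin{proof}
By Lemma~\ref{limit} for $V=\PP^n$, the fiber of the restriction map
$M(k(x_1,\ldots,x_n))\to M(k)$ over an embedding $k\to\R$ has dimension $n$.
If all orderings of $k$ are archimedean, then every point of $M(k)$ is an
embedding, and $M(k)$ is the boolean space of orderings of $k$. A compact
space that maps to a boolean space with fibers of dimension at most $n$ has
dimension at most $n$ (see \cite{BKKMP}).
\end{proof}

\section{Diffeomorphisms and blow-ups}\label{sectblow}
We first show that $M(V,T)$ depends only on $k$ and the manifold $T$.

\begin{lemma}\label{etale}
Take an \'etale morphism $Z\to V$ of smooth varieties which maps a compact
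component $T''$ of $Z(\R)$ bijectively onto a component $T$ of $V(\R)$. Then
restriction is a homeomorphism $M(Z,T'')\to M(V,T)$.
\end{lemma}
\begin{proof}
Restriction is continuous and compatible with centers, so by compactness it
suffices to show that it is bijective. Take $\xi\in M(V,T)$ with valuation
ring $\cO$, and let $z$ be the point of $T''$ over $c(\xi)$. The scheme
$Z_\cO=Z\times_V\Spec\cO$ is \'etale over $\cO$, hence flat and normal, and
its generic fiber is $\Spec k(Z)$. The pair $(z,\xi)$ is an $\R$-valued
point of $Z_\cO$. The local ring $\cO'$ at this point is therefore a normal
domain with quotient field $k(Z)$. It contains the integral closure of $\cO$
in $k(Z)$, which is a Pr\"ufer domain. Being local, $\cO'$ is then a
valuation ring. Evaluation at $(z,\xi)$ defines an $\R$-place with valuation
ring $\cO'$ which extends $\xi$ and has center $z$.

Any extension of $\xi$ in $M(Z,T'')$ has center $z$. So its valuation ring
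dominates $\cO'$, and on $\cO'$ it is the evaluation at $(z,\xi)$. Hence it
is the place we have just constructed.
\end{proof}

The correspondence in the next proof is the classical one of Nash \cite{N}
and Artin--Mazur \cite{AM}.

\begin{proposition}\label{diffeo}
Take smooth varieties $V,W$, compact components $T\subseteq V(\R)$ and
$T'\subseteq W(\R)$, and a diffeomorphism $h:T\to T'$. Then there are
homeomorphisms $\Psi:M(V,T)\to M(W,T')$ for which $c\circ\Psi$ is uniformly
as close to $h\circ c$ as we wish.
\end{proposition}
\begin{proof}
Removing the quadric $\sum X_i^2=0$ from a projective variety does not
change its real points. So we may assume that $V$ and $W$ are affine, with
$W$ closed in $\A^m$. Let $\cN\subseteq W\times\A^m$ be the vector bundle
whose fiber at $w$ is spanned by the gradients at $w$ of the equations of
$W$. It is smooth of dimension $m$. Define $\nu:\cN\to\A^m$ by
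$\nu(w,u)=w+u$. By the Tubular Neighborhood Theorem, $\nu$ maps some open
neighborhood $\Omega$ of $T'\times\{0\}$ in $\cN(\R)$, lying over $T'$,
diffeomorphically onto an open subset of $\R^m$. In particular, $\Omega$
lies in the open subscheme $\cN^\circ$ on which $\nu$ is \'etale. Let
$r:\nu(\Omega)\to T'$ be the retraction given by $r(\nu(w,u))=w$ for
$(w,u)\in\Omega$.

By Weierstrass approximation there is a map $P:V\to\A^m$, given by
polynomials with rational coefficients, whose restriction to $T$ is as
$C^1$-close to $h$ as we wish. Then $P(T)\subseteq\nu(\Omega)$, and
$h'=r\circ P|_T$ is a diffeomorphism $T\to T'$ close to $h$. Set
\[
Z\>:=\>\{(y,e)\in V\times\cN^\circ\mid P(y)=\nu(e)\}\>,\qquad
T''\>:=\>Z(\R)\cap(T\times\Omega)\>.
\]
The projection $Z\to V$ is \'etale and maps $T''$ diffeomorphically onto
$T$. Thus $T''$ is open, compact and connected, so it is a component of
$Z(\R)$. The projection $Z\to\cN\to W$ induces the diffeomorphism $h'$ on
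$T''\cong T$, so it is \'etale at all points of $T''$. We replace $Z$ by the
connected component containing $T''$ of the open subscheme on which $Z\to W$
is \'etale. Now Lemma~\ref{etale} yields homeomorphisms
\[
M(V,T)\>\longleftarrow\>M(Z,T'')\>\longrightarrow\>M(W,T')\>.
\]
The resulting map $\Psi$ satisfies $c\circ\Psi=h'\circ c$.
\end{proof}

Next we need algebraic models over $k$ for differentiable blow-ups. The
relative Nash theorem of Akbulut and King \cite{AK} states that a pair
consisting of a closed smooth manifold and a closed smooth submanifold is
diffeomorphic to a pair of nonsingular real algebraic sets.

\begin{lemma}\label{model}
Take a manifold $S$ and a closed submanifold $N$ of positive codimension.
There are a smooth projective variety $V$ over $k$, a smooth closed
subscheme $Y$ and a component $T$ of $V(\R)$ such that $(T,T\cap Y(\R))$ is
diffeomorphic to $(S,N)$.
\end{lemma}
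\begin{proof}
Realize $(S,N)$ by nonsingular real algebraic sets and take their Zariski
closures in projective space. These are smooth at the points of $S$ and of
$N$, respectively. Resolution, followed by embedded resolution, makes both
smooth without any change near $S$. This gives a pair as required over $\R$.

That pair is the fiber, over some real point, of a smooth projective family
$\mathcal V\to B$ with a closed subfamily $\mathcal Y$ smooth over $B$,
where $B$ is a smooth variety over $\Q$. By Ehresmann's Theorem for pairs,
the diffeomorphism type of $(\mathcal V_b(\R),\mathcal Y_b(\R))$ is locally
constant in $b\in B(\R)$. The points with algebraic coordinates are dense in
$B(\R)$. So we obtain a pair as required over some number field
$L\subseteq\R$.

Regard it as a pair of smooth projective $\Q$-schemes and extend scalars to
$k$. The real locus of the result is the disjoint union of the real loci
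belonging to the various real embeddings of $L$. So it has a component $T$
as desired, and we take for $V$ the irreducible component containing $T$.
\end{proof}

A {\bf $k$-chart} of a space $M$ over a manifold $S$ is a map $\pi:M\to S$
of the form $h\circ c\circ\Psi$, where $\Psi:M\to M(V,T)$ is a
homeomorphism, $V$ is a smooth variety over $k$, and $h:T\to S$ is a
diffeomorphism. Proposition~\ref{diffeo} says: {\it if $\pi:M\to S$ and
$\pi_0:M_0\to S$ are $k$-charts, then there are homeomorphisms
$\Psi:M\to M_0$ with $\pi_0\circ\Psi$ arbitrarily close to $\pi$.}

\begin{proposition}\label{lift}
Take a modification $\beta:S'\to S$. A space $M$ has a $k$-chart over $S$ if
and only if it has one over $S'$. For each $k$-chart $\pi:M\to S$ there are
$k$-charts $\pi':M\to S'$ with $\beta\circ\pi'$ arbitrarily close to $\pi$.
\end{proposition}
\begin{proof}
It suffices to treat the blow-up along a submanifold $N$. Choose $V,Y,T$ by
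Lemma~\ref{model}. Let $V'$ be the blow-up of $V$ along $Y$, and $T'$ the
preimage of $T$. Since $V$ and $V'$ have the same function field,
$M_0:=M(V,T)$ is equal to $M(V',T')$. A diffeomorphism of pairs lifts to the
blow-ups. So there is a $k$-chart $\pi_0:M_0\to S'$ such that
$\beta\circ\pi_0$ is also a $k$-chart.

If $M$ has a $k$-chart over $S$ or over $S'$, then it is homeomorphic to
$M_0$ by Proposition~\ref{diffeo}, so it has $k$-charts over both. Given
$\pi$, choose a homeomorphism $\Psi:M\to M_0$ with
$\beta\circ\pi_0\circ\Psi$ close to $\pi$ and set $\pi'=\pi_0\circ\Psi$.
\end{proof}

The following theorem is due to Mikhalkin \cite{M}. In dimension three it
was proved earlier in \cite{AK2} and \cite{BM}.

\begin{theorem}\label{mikh}
Any two closed connected smooth manifolds of the same dimension are joined
by a finite sequence of diffeomorphisms, blow-ups along smooth submanifolds,
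and the inverse operations.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{class}]
The space $M(F|k)$ is the disjoint union of the open subspaces $M(V,T)$,
where $T$ runs through the $s$ components of $V(\R)$. Each $M(V,T)$ has a
$k$-chart over $T$. By Theorem~\ref{mikh} and Proposition~\ref{lift}, it has
one over $\PP^n(\R)$. By Proposition~\ref{diffeo} it is then homeomorphic to
$M(\PP^n,\PP^n(\R))=M(k(x_1,\ldots,x_n)|k)$. This is a continuum of
dimension $n$ by Lemma~\ref{limit}. So if $s\geq 1$, the topology of
$M(F|k)$ determines $n$ and $s$.
\end{proof}

All pairs $(n,s)$ of positive integers occur over every $k$. Take the
product of $\PP^{n-1}$ with the smooth projective curve given by
$y^2=-\prod_{i=1}^{2s}(x-i)$.

\section{Countable ground fields}\label{sectcount}
Suppose that $k$ is countable and that $\pi:M\to S$ is a $k$-chart, coming
from a projective variety $V$. Then $k(V)$ is countable, so $M$ is
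metrizable. Fix a metric and $\delta>0$. By compactness, finitely many
elements of $k(V)$ separate all pairs of points at distance at least
$\delta$. They are all morphisms on some tower over $V$. This shows:

\begin{lemma}\label{fine}
There are a modification $\beta:S'\to S$ and a $k$-chart $\pi':M\to S'$ with
$\beta\circ\pi'=\pi$ whose fibers have diameter less than $\delta$.
\end{lemma}

We combine this with Proposition~\ref{lift} in a back-and-forth argument.
Arguments of this kind for inverse limits go back to Brown \cite{Br}.
Jakobsche \cite{J} obtained homogeneous spaces as limits of iterated
connected sums.

\begin{proof}[Proof of Theorem~\ref{count}]
Take countable subfields $k,k'$ of $\R$ and points
\[
\xi\in M:=M(k(x_1,\ldots,x_n)|k)\>,\qquad
\xi'\in M':=M(k'(x_1,\ldots,x_n)|k')\>.
\]
Both assertions follow once we find a homeomorphism $M\to M'$ that sends
$\xi$ to $\xi'$. Fix metrics on $M$ and $M'$. For $j\geq 0$ we construct
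manifolds $S_j$ with metrics, non-expanding modifications
$\beta_j:S_{j+1}\to S_j$, $k$-charts $\pi_j:M\to S_j$, $k'$-charts
$\pi'_j:M'\to S_j$, and numbers $\varepsilon_j>0$ with
$\varepsilon_{j+1}\leq\varepsilon_j/2$, such that:
\begin{enumerate}
\item[a)] $\pi_j(\xi)=\pi'_j(\xi')$;
\item[b)] $\beta_j\circ\pi_{j+1}$ is within $\varepsilon_j$ of $\pi_j$, and
$\beta_j\circ\pi'_{j+1}$ is within $\varepsilon_j$ of $\pi'_j$;
\item[c)] for odd $j$, every map within $2\varepsilon_j$ of $\pi_j$ has
fibers of diameter at most $1/j$, and for even $j\geq 2$ the same holds for
$\pi'_j$.
\end{enumerate}
We start with $S_0=\PP^n(\R)$, $\varepsilon_0=1$ and the two center maps,
composing one of them with a diffeomorphism to achieve a).

Suppose that stage $j$ is complete and that $j+1$ is odd; the other case is
symmetric. Lemma~\ref{fine} provides $\beta_j$ and $\pi_{j+1}$ with
$\beta_j\circ\pi_{j+1}=\pi_j$ and with fibers of diameter less than
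$1/(j+1)$. Choose a connected open neighborhood $U$ of $\pi_j(\xi)$ of
diameter less than $\varepsilon_j/2$. By Proposition~\ref{lift}, applied
over $k'$, there is a $k'$-chart $\pi'':M'\to S_{j+1}$ such that
$\beta_j\circ\pi''$ is within $\varepsilon_j/2$ of $\pi'_j$ and sends $\xi'$
into $U$. The open set $\beta_j^{-1}(U)$ is connected. So some
diffeomorphism $\theta$ of $S_{j+1}$ with support in this set sends
$\pi''(\xi')$ to $\pi_{j+1}(\xi)$. With $\pi'_{j+1}=\theta\circ\pi''$,
conditions a) and b) hold.

To make $\beta_j$ non-expanding, we add the pull-back of the metric of $S_j$
to any metric on $S_{j+1}$. Points of $M$ at distance at least $1/(j+1)$
have images under $\pi_{j+1}$ whose distance is bounded below by a positive
constant. So c) holds for small enough $\varepsilon_{j+1}$. This completes
the construction.

By b), the maps $\beta_j\circ\cdots\circ\beta_{m-1}\circ\pi_m$ converge
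uniformly, as $m\to\infty$, to a map $\rho_j:M\to S_j$ within
$2\varepsilon_j$ of $\pi_j$. It is surjective, being a uniform limit of
continuous surjections from a compact space. Further,
$\beta_j\circ\rho_{j+1}=\rho_j$. So we obtain a continuous surjection
$\rho:M\to\varprojlim S_j$. It is injective by c), hence a homeomorphism. In
the same way we obtain a homeomorphism $\rho':M'\to\varprojlim S_j$, and a)
implies that $\rho(\xi)=\rho'(\xi')$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{fg}]
The $\R$-places of a number field are its real embeddings. For the other
finitely generated fields, apply Theorems~\ref{class} and~\ref{count} with
$k=\Q$. If $L$ is a totally real number field of degree $s$, then
$M(L(x_1,\ldots,x_n))$ consists of $s$ copies of $\MM_n$.
\end{proof}

\noindent
{\bf Open Problem:} If $k$ is uncountable and $n\geq 2$, does the topology
of $M(k(x_1,\ldots,x_n)|k)$ determine the real closure of $k$ in $\R$?

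\section{Connected sets and convex subgroups}\label{sectconv}
From now on, $K$ is an arbitrary formally real field. We write $v_\xi$ for
the valuation belonging to $\xi\in M(K)$, and call $f\in K$ a {\bf unit at
$\xi$} if $\xi(f)\ne 0,\infty$. This is an open condition on $\xi$. We will
often use that {\it an element which is not constant on a connected set
$C\subseteq M(K)$ is a unit at some point of $C$.}

In this section we fix $\zeta\in M(K)$, with valuation $v$ and valuation
ring $\cO$. For a non-empty initial segment $\Sigma$ of
$\{\gamma\in vK\mid\gamma\geq 0\}$ we set
$\mm_\Sigma=\{f\in\cO\mid vf>\Sigma\}$. The following estimate is in essence
due to Krull \cite{Kr}.

\begin{lemma}\label{krull}
The ring $\cO/\mm_\Sigma$ has at most $\cc^{|\Sigma|}$ elements.
\end{lemma}
\begin{proof}
For $\gamma\in\Sigma$, each coset of $\{f\mid vf\geq\gamma\}$ splits into at
most $\cc$ cosets of $\{f\mid vf>\gamma\}$, since the residue field embeds
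in $\R$. Within each of the former cosets, label the latter by distinct real
numbers. This assigns to every element of $\cO$ a function $\Sigma\to\R$. If
$v(f-g)=\gamma\in\Sigma$, then the functions assigned to $f$ and $g$ differ
at $\gamma$.
\end{proof}

For a connected set $C\subseteq M(K)$ containing $\zeta$, let $\Delta_C$ be
the subgroup of $vK$ generated by the values of all elements that are units
at some point of $C$.

\begin{proposition}\label{delta}
The subgroup $\Delta_C$ is convex. If $C$ is separable, then
$|\Delta_C|\leq\cc$.
\end{proposition}
\begin{proof}
Suppose that $f$ is a unit at $\xi\in C$ and that $0<vg<vf$. Then $g$ and
$f/g$ vanish at $\zeta$, but they do not both vanish at $\xi$. So one of
them is a unit somewhere on $C$, and $vg\in\Delta_C$. Now any positive value
below an element of $\Delta_C$ is bounded by a sum $\gamma_1+\cdots+\gamma_m$
of positive generators. It is then the sum of some
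$\gamma_1+\cdots+\gamma_{i-1}$ and an element of $[0,\gamma_i]$, so it lies
in $\Delta_C$. This proves convexity.

Let $D$ be a countable dense subset of $C$. For $\xi\in D$ and
$\gamma\in v_\xi K$, choose $e_{\xi,\gamma}\in K$ with
$v_\xi e_{\xi,\gamma}=\gamma$. For $f\in K^\times$ define
\[
\ell(f)\>:=\>\big(\xi(f/e_{\xi,v_\xi f})\big)_{\xi\in D}\>\in\>\R^D\>.
\]
If $\ell(f)=\ell(g)$, then $f/g$ takes only the values $0,1,\infty$ on $D$,
hence on $C$. So it is constant on $C$. If in addition $f$ and $g$ are units
at a common point of $D$, then the constant is $1$, and $vf=vg$. An element
$f$ that is a unit somewhere on $C$ is a unit at some $\xi\in D$, and we
have shown that the pair $(\xi,\ell(f))$ determines $vf$. There are at most
$\cc$ such pairs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{paths}]
Let $P$ be the path component of $\zeta$, and let $\Delta$ be the union of
the groups $\Delta_C$, where $C$ runs through the images of paths starting
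at $\zeta$. By Proposition~\ref{delta}, $\Delta$ is a convex subgroup in
which each interval $[0,\gamma]$ has at most $\cc$ elements. Hence
$|\Delta|\leq\cc^+$. If $vf>\Delta$, then $f$ is nowhere a unit on $P$ and
vanishes at $\zeta$, so it vanishes on $\ovl{P}$. By Lemma~\ref{krull}, the
ring $H(K)\subseteq\cO$ therefore induces at most $\cc^{\cc^+}=2^{\cc^+}$
functions on $\ovl{P}$. As they separate the points of this compact space,
its weight is at most $2^{\cc^+}$.
\end{proof}

The next lemma expresses that an element which moves continuously away from
a fixed subfield cannot skip any of the values it has to pass.

\begin{lemma}\label{cross}
Take a separable connected set $C\subseteq M(K)$ containing $\zeta$, a
subfield $K_0$ of $K$ whose elements are constant on $C$, and an element
$g\in\cO$ which is not constant on $C$. Then the set
\[
\{\gamma\in vK_0\mid 0<\gamma<v(g-a)\mbox{ for some }a\in K_0\}
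\]
is countable.
\end{lemma}
\begin{proof}
For each $\gamma$ in this set, choose $a_\gamma,h_\gamma\in K_0$ with
$vh_\gamma=\gamma<v(g-a_\gamma)$, and set $u_\gamma=(g-a_\gamma)/h_\gamma$.
On $C$, the element $h_\gamma$ vanishes identically and $a_\gamma$ has the
constant value $\zeta(g)$. So $u_\gamma$ has the value $\infty$ wherever $g$
differs from $\zeta(g)$, while it vanishes at $\zeta$. Hence the open subset
$U_\gamma$ of $C$ on which $u_\gamma$ is a unit is not empty.

If $\gamma<\delta$ both lie in our set, then
\[
u_\gamma\>=\>u_\delta\,\frac{h_\delta}{h_\gamma}
+\frac{a_\delta-a_\gamma}{h_\gamma}\>.
\]
Both fractions lie in $K_0$ and vanish at $\zeta$, hence on $C$. So
$u_\gamma$ vanishes on $U_\delta$. The sets $U_\gamma$ are thus pairwise
disjoint, and as $C$ is separable, there are only countably many of them.
\end{proof}

\section{The edges of a cube}\label{sectcube}
In view of Theorem~\ref{EO} and the inclusion $J_\kappa\subseteq E_\kappa$,
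Theorem~\ref{cube} follows from the two propositions of this section.

\begin{proposition}
If $\kappa\leq\cc$, then $E_\kappa$ embeds in $M(K)$ for the rational
function field $K=\Q(x_\alpha\mid\alpha<\kappa)$.
\end{proposition}
\begin{proof}
Choose real numbers $a_\alpha,b_\alpha$, $\alpha<\kappa$, which together are
algebraically independent over $\Q$. For $z\in E_\kappa$ set
$z^*_\alpha=(1-z_\alpha)a_\alpha+z_\alpha b_\alpha$. If $z$ lies on an edge
in direction $\alpha$, then the substitution $x_\beta\mapsto z^*_\beta$ for
all $\beta\ne\alpha$ embeds $K$ in $\R(x_\alpha)$. Let $\xi_z$ be this
embedding followed by the place $x_\alpha\mapsto z^*_\alpha$. If $z$ lies on
more than one edge, then it is a vertex, and each choice of the edge gives
the embedding $K\to\R$ that sends every $x_\beta$ to $z^*_\beta$. So $\xi_z$
is well-defined. The map $z\mapsto\xi_z$ is injective because
$\xi_z(x_\alpha)=z^*_\alpha$.

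An element $f\in K$ involves only the variables with index in some finite
set $A$. The value $\xi_z(f)$ depends only on the projection of $z$ to
$[0,1]^A$. This projection lies on one of the finitely many closed edges of
$[0,1]^A$, and on each of them $\xi_z(f)$ is a rational function of the
parameter. So $z\mapsto\xi_z(f)$ is a continuous map to $\R\cup\{\infty\}$.
Hence $z\mapsto\xi_z$ is continuous, and by compactness it is an embedding.
\end{proof}

\begin{proposition}
If $\kappa>\cc$, then $J_\kappa$ does not embed in any space $M(K)$.
\end{proposition}
\begin{proof}
Suppose that $J_\kappa\subseteq M(K)$. We use the notation of
Section~\ref{sectconv}, taking for $\zeta$ the origin of $J_\kappa$. Every
neighborhood of $\zeta$ contains all but finitely many edges of $J_\kappa$.
So each $f\in K$ is constant on all but countably many edges.

Let $\Gamma$ be the set of all $\gamma\in vK$ for which the interval
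$[0,|\gamma|]$ is countable. It is a convex subgroup with at most $\aleph_1$
elements. By Proposition~\ref{delta} and Lemma~\ref{krull}, there is a
subfield $K_0$ of $K$ with $|K_0|\leq\cc$ such that:
\begin{enumerate}
\item[a)] $\Gamma\subseteq vK_0$;
\item[b)] if there are edges $I_0$ with $\Delta_{I_0}\not\subseteq\Gamma$,
then $\Delta_{I_0}\subseteq vK_0$ for one of them;
\item[c)] $K_0$ contains representatives for all classes in
$\cO/\mm_\Sigma$, for each $\Sigma=[0,\gamma]$ with $0\leq\gamma\in\Gamma$;
\item[d)] if $\Gamma$ is countable, then the same holds for
$\Sigma=\{\gamma\in\Gamma\mid\gamma\geq 0\}$.
\end{enumerate}
Since $\kappa>\cc$, there is an edge $I$ on which all elements of $K_0$ are
constant.

We claim that $\Delta_I\subseteq\Gamma$. Otherwise, some $f$ with
$vf>\Gamma$ is a unit at a point of $I$. As it vanishes at $\zeta$, it is
not constant on $I$. By b), $vK_0$ contains a convex subgroup of $vK$ larger
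than $\Gamma$. So it contains uncountably many values between $0$ and $vf$.
This contradicts Lemma~\ref{cross} for $g=f$, and the claim is proved.

Now take $g\in H(K)$ which is not constant on $I$. For each
$a\in K_0\cap\cO$, the element $g-a$ is not constant on $I$, whence
$v(g-a)\in\Delta_I\subseteq\Gamma$. In view of d), this forces $\Gamma$ to
be uncountable. But by a) and c), every positive $\gamma\in\Gamma$ lies in
$vK_0$ and satisfies $\gamma<v(g-a)$ for some $a\in K_0$. This again
contradicts Lemma~\ref{cross}.
\end{proof}

\section{A continuum of weight $\aleph_1$ that is not realizable}
\label{sectal}
We begin with a general position argument. It is needed only for the
assertions on inverse limits and on the minimality of $\aleph_1$.

\begin{lemma}\label{metr}
Every compact metrizable space $Y$ of dimension at most $1$ is realizable.
\end{lemma}
\begin{proof}
Take a closed $\Q$-subvariety $Z$ of $\A^3$ of dimension at most $1$. Each
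continuous map $Y\to\R^3$ can be approximated by one whose image lies in a
finite union $L$ of segments. The semialgebraic set of differences
$Z(\R)-L$ has dimension at most $2$, so arbitrarily small translates of $L$
avoid $Z(\R)$. Thus the maps that avoid $Z(\R)$ form a dense open set. The
embeddings form a dense $G_\delta$-set by the Menger--N\"obeling Theorem. By
Baire's Theorem we may therefore assume that $Y\subseteq\R^3$ avoids all of
the countably many sets $Z(\R)$.

Then the local ring of $\Q[x_1,x_2,x_3]$ at each $y\in Y$ is a field or a
discrete valuation ring, so evaluation at $y$ is an $\R$-place. Coprime
polynomials have no common zero on $Y$, so this place depends continuously
on $y$. Hence $Y$ embeds in $M(\Q(x_1,x_2,x_3))$, and Theorem~\ref{EO}
applies.
\end{proof}

Take a metric continuum $Y$, and for each $j\geq 1$ a finite cover
$\mathcal U_j$ of $Y$ by open sets of diameter at most $1/j$. In the boolean
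space $\prod_j\mathcal U_j$ consider the subsets
\[
Z\>:=\>\Big\{(U_j)\>\Big|\>\bigcap_j\ovl{U_j}\ne\emptyset\Big\}\>,\qquad
B\>:=\>\Big\{(U_j)\>\Big|\>\bigcap_j U_j\ne\emptyset\Big\}\>.
\]
The set $Z$ is closed. Sending $(U_j)$ to the unique point of
$\bigcap_j\ovl{U_j}$ defines a continuous map $q:Z\to Y$. The sequences in
$B$ that begin with $U_1,\ldots,U_m$ are mapped onto $U_1\cap\ldots\cap U_m$.
Therefore,
\begin{equation}\label{open}
q|_B:\>B\longrightarrow Y\quad\mbox{is open and surjective.}
\end{equation}
Let $Y^*$ be the mapping cylinder of $q$, obtained by attaching
$Z\times[0,1]$ to $Y$ via $(z,0)\mapsto q(z)$. This is a metrizable
continuum. It retracts onto $Y$ by collapsing each arc
$A_z=\{z\}\times[0,1]$ to $q(z)$. If $\dim Y=1$, then $\dim Y^*=1$ by the
countable sum theorem.

For $\alpha<\omega_1$ we define $X_0=[0,1]$, $X_{\alpha+1}=X_\alpha^*$, and
$X_\alpha=\varprojlim_{\beta<\alpha}X_\beta$ if $\alpha$ is a limit ordinal.
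These are one-dimensional metrizable continua, so they are realizable. Their
inverse limit
\[
X\>:=\>\varprojlim_{\alpha<\omega_1}X_\alpha
\]
is a one-dimensional continuum of weight at most $\aleph_1$. The inclusions
$X_\alpha\subseteq X_{\alpha+1}$ identify each $X_\alpha$ with a subspace of
$X$, and the projections $p_\alpha:X\to X_\alpha$ become retractions. By the
Stone--Weierstrass Theorem, each continuous map from $X$ to the circle
factors through some $p_\alpha$. In view of Lemma~\ref{metr},
Theorem~\ref{aleph} will follow once we show that $X$ is not realizable.

Suppose that $X=M(K)$. An element $w$ can have a definite sign at a place
even if it vanishes there. To record this, we define for
$w\in H(K)\setminus\{0\}$:
\begin{align*}
N(w)&:=\{\xi\in X\mid \xi(u^2/w)\mbox{ is a negative real number for some }
u\in K\}\>,\\
G(w)&:=X\setminus\ovl{N(w)}\>,\qquad\qquad
T(w):=\ovl{G(w)}\cap\ovl{G(-w)}\>.
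\end{align*}

\begin{lemma}\label{sign}
The element $w$ vanishes on $T(w)$. Every connected subset of $X$ on which
$w$ takes both positive and negative values meets $T(w)$.
\end{lemma}
\begin{proof}
The sets $N(w)$ and $N(-w)$ are open. They are disjoint because a square
cannot have a negative value. They contain the points where $w$ is negative
and positive, respectively. Since $N(\pm w)$ is disjoint from
$\ovl{G(\pm w)}$, the first assertion follows.

Further, $N(w)\subseteq G(-w)$ and $N(-w)\subseteq G(w)$. Hence
\[
X\>=\>G(w)\cup\ovl{N(w)}\>=\>\ovl{G(w)}\cup\ovl{G(-w)}\>.
\]
A connected set on which $w$ takes both signs meets both of these closed
sets, so it meets their intersection.
\end{proof}

Fix $x\in H(K)$ which takes both signs on $X$, and set
\[
W_w\>:=\>\{\xi\in T(w)\mid -2<\xi(x/w)<2\}\>,\qquad
W\>:=\>\ovl{\textstyle\bigcup_{w}W_w}\>,
\]
where $w$ runs through $H(K)\setminus\{0\}$. By Lemma~\ref{sign}, $x$
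vanishes on $W$, and $W\supseteq W_x=T(x)\ne\emptyset$. We will show that a
suitable projection of $W$ is open. For an open set $G\subseteq X$, let
$G^\alpha$ be the set of all $y\in X_\alpha$ with
$p_\alpha^{-1}(y)\subseteq G$.

\begin{lemma}\label{reflect}
There are $\alpha<\omega_1$ and a set $\Phi\subseteq H(K)\setminus\{0\}$
containing $x$ such that:
\begin{enumerate}
\item[a)] for $w\in\Phi$, the functions $w$ and $x/w$ factor through
$p_\alpha$;
\item[b)] for $w\in\Phi$ and $G=G(\pm w)$, we have
$p_\alpha(\ovl{G})\subseteq\ovl{G^\alpha}$;
\item[c)] $\bigcup_{w\in\Phi}p_\alpha(W_w)$ is dense in $p_\alpha(W)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\mathcal B_\beta$ consist of the preimages in $X$ of the members of a
countable basis of $X_\beta$. Note that a non-empty open subset of $X$
contains a whole fiber of $p_\beta$ for all large enough $\beta$. Start with
$\alpha_0=0$ and $\Phi_0=\{x\}$. Given $\alpha_j$ and a countable set
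$\Phi_j$, choose a countable ordinal $\alpha_{j+1}>\alpha_j$ and a countable
set $\Phi_{j+1}\supseteq\Phi_j$ such that for all $w\in\Phi_j$ and
$U\in\mathcal B_{\alpha_j}$:
\begin{itemize}
\item $w$ and $x/w$ factor through $p_{\alpha_{j+1}}$;
\item each of the sets $U\cap G(\pm w)$ is empty or contains a fiber of
$p_{\alpha_{j+1}}$;
\item if $U$ meets $W$, then it meets $W_{w'}$ for some $w'\in\Phi_{j+1}$.
\end{itemize}
Set $\alpha=\sup_j\alpha_j$ and $\Phi=\bigcup_j\Phi_j$. For every $m$, the
sets $p_\alpha(U)$ with $U\in\mathcal B_{\alpha_j}$ and $j\geq m$ form a
basis of $X_\alpha$. So the three requirements yield a), b) and c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{aleph}]
Take $\alpha$ and $\Phi$ as in Lemma~\ref{reflect}, and let $Z$, $B$, $q$ and
$A_z$ be the data used in the construction of $X_{\alpha+1}=X_\alpha^*$. Each
arc $A_z$ lies in the fiber $p_\alpha^{-1}(q(z))$. By approximating a
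continuous function on $X_{\alpha+1}$ which is $-1$ on $X_\alpha$ and $1$ on
$Z\times\{1\}$, we find a single element $t\in H(K)$ that takes both signs on
every $A_z$. We claim:
\begin{equation}\label{claim}
\mbox{if $b\in B$ and $q(b)\in p_\alpha(W)$, then $x/t$ vanishes on $A_b$.}
\end{equation}

Assume first that $q(b)\in p_\alpha(W_w)$ for some $w\in\Phi$. By part a) of
Lemma~\ref{reflect}, $w$ vanishes and $x/w$ is finite on $A_b$. By part b),
$q(b)$ lies in the closure of $G(w)^\alpha$. So by (\ref{open}), $b$ is a
limit of points $b'\in B$ with $A_{b'}\subseteq G(w)$. On these arcs,
$t^2/w$ takes no negative real value. By continuity, the same holds on
$A_b$. The same argument for $-w$ shows that $t^2/w$ takes no positive real
value on $A_b$. As $A_b$ is connected, $t^2/w$ is identically $0$ or
identically $\infty$ on it. Since $w$ vanishes on $A_b$ and $t$ does not
vanish identically, the latter holds. Therefore,
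\[
\frac xt\>=\>\frac xw\cdot\frac w{t^2}\cdot t
\]
vanishes on $A_b$. By part c) and (\ref{open}), every $b$ as in
(\ref{claim}) is a limit of points of the kind just treated. So
(\ref{claim}) follows by continuity.

Now take $y\in p_\alpha(W)$ and $b\in B$ with $q(b)=y$. By (\ref{claim}) and
the compactness of $[0,1]$, there is an open neighborhood $U$ of $b$ in $B$
such that $-2<x/t<2$ on $A_{b'}$ for all $b'\in U$. By Lemma~\ref{sign},
each of these arcs meets $T(t)$, and it does so in a point of
$W_t\subseteq W$. Hence $q(U)\subseteq p_\alpha(W)$. By (\ref{open}), $q(U)$
is a neighborhood of $y$.

We have shown that the non-empty closed set $p_\alpha(W)$ is open. As
$X_\alpha$ is connected, $p_\alpha(W)=X_\alpha$. But $x$ vanishes on $W$ and
factors through $p_\alpha$, so it vanishes on all of $X$. This contradicts
the choice of $x$. Hence $X$ is not realizable.
\end{proof}

\end{document}
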